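\documentclass[11pt, a4paper]{article}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\G}[2]{G_{#1,#2}}
\newcommand{\Exp}{\,\mathbb{E}}
\renewcommand{\Pr}{\,\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}

\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\dfc}{def}

\title{Sharp impropriety and resilience of the chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how much must be removed from the binomial random graph $G_{n,p}$ to reduce its chromatic number by a prescribed constant factor, whenever $p$ is bounded away from $1$ and $np\to\infty$. We find the least number of edges up to an additive $O(n)$, and the least maximum degree up to an additive constant. Kang and McDiarmid (2026) gave the orders of magnitude, and the leading constants for fixed $p$. The local and global answers agree to first order, but differ by $\Theta(\log\log(np))$ per vertex. We also obtain the leading constants for the random $r$-regular graph, for all $r\to\infty$ with $r/n$ bounded away from $1$. The results follow from new estimates for improper chromatic numbers, which in particular prove a conjecture of Kang and McDiarmid on sparse random graphs.
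\end{abstract}

\section{Introduction}\label{sec:intro}

Write $\G{n}{p}$ for the random graph on $[n]=\{1,\ldots,n\}$ whose edges appear independently with probability $p=p(n)$, and put $d=np$, $q=1-p$ and $b=1/q$. All logarithms without a base are natural. If $d\to\infty$ and $p$ is bounded away from $1$, then theorems of Bollob\'as~\cite{Bol88}, Matula and Ku\v cera~\cite{MaKu90} and {\L}uczak~\cite{Luc91} give
\begin{align*}
\chi(\G{n}{p})=(1+o(1))\frac{n}{2\log_b d}
\end{align*}
asymptotically almost surely (a.a.s.), meaning with probability $1-o(1)$.

Sudakov and Vu~\cite{SuVu08} and Alon and Sudakov~\cite{AlSu10} studied how well this value withstands an adversary who adds edges. Kang and McDiarmid~\cite{KaMc26} recently considered one who removes them. For a graph $G$ and a positive integer $k$, the global and local costs of making $G$ $k$-colourable are
\begin{align*}
\del_k(G)&=\min\{e(H):H\subseteq G,\ \chi(G-H)\le k\},\\
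\dfc_k(G)&=\min\{\Delta(H):H\subseteq G,\ \chi(G-H)\le k\},
\end{align*}
where $G-H$ is obtained by deleting the edges of $H$. Let $k$ be a fixed proportion $\gamma\in(0,1)$ of $\chi(\G{n}{p})$. It is shown in~\cite{KaMc26} that these costs have orders $n\log d$ and $\log d$, respectively. The leading constants are found there for fixed $p$, and are left open for $p\to0$. What was missing is an upper bound on the improper chromatic number, conjectured in~\cite[Conjecture~4.16]{Kan08} and~\cite{KaMc10}. The latter paper notes that its method extends to $p=n^{-o(1)}$, and poses smaller $p$ as an open problem.

We prove this conjecture and obtain the constants throughout the range. We also find the second-order terms, which are new even for fixed $p$. To state the result, let
\begin{align*}
\Lambda^*(z)=z\log\frac zp+(1-z)\log\frac{1-z}{q}\qquad(0\le z\le1).
\end{align*}
For $\gamma\in(0,1)$, define $a\in(0,1)$, $\tau$ and $\lambda$ by
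\begin{align}\label{eqn:constants}
\Lambda^*(ap)=\gamma\log b,\qquad
\tau=\frac{2ap}{\gamma\log b},\qquad
\lambda=\log\frac{1-ap}{aq}.
\end{align}

\begin{theorem}\label{thm:main}
Let $p=p(n)$ be bounded away from $1$ and $d=np\to\infty$. Fix $\gamma\in(0,1)$ and let $k=\lfloor\gamma\chi(\G{n}{p})\rfloor$. Then a.a.s.
\begin{enumerate}
\item $\displaystyle \del_k(\G{n}{p})=\frac{\tau}{2}\,n(\log d-\log\log d)+O(n)$;
\item $\displaystyle \dfc_k(\G{n}{p})=\tau(\log d-\log\log d)+\frac1\lambda\log\log d+O(1)$.
\end{enumerate}
\end{theorem}
\noindent
Here and below, an a.a.s.\ statement with an $O(\cdot)$ term holds with a deterministic implicit constant.

If $p\to0$, then $a$ tends to the root in $(0,1)$ of $1-a+a\log a=\gamma$, while $\tau=2a/\gamma+o(1)$ and $\lambda=\log(1/a)+o(1)$. For example, halving the chromatic number of a sparse random graph costs about $0.373\,n\log d$ edges, or maximum degree about $0.747\log d$.

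Every $n$-vertex graph satisfies $\dfc_k\ge2\del_k/n$. Theorem~\ref{thm:main} shows that for $\G{n}{p}$ the two sides are asymptotically equal, but that their difference is unbounded: it is $\lambda^{-1}\log\log d+O(1)$.

We next turn to the uniformly random $r$-regular graph $\G{n}{r}$ on $[n]$, where $rn$ is even. For this model the leading constants were known only when $r/n$ tends to a limit in $(0,1)$~\cite{KaMc26}. For large $r$ we follow~\cite{KaMc26} in using the sandwich conjecture of Kim and Vu~\cite{KiVu04}, proved by Behague, Il'kovi\v c and Montgomery~\cite{BeIlMo25}. No sandwich exists when $r=O(\log n)$, so for small $r$ we use a different comparison.

\begin{theorem}\label{thm:regular}
Let $r=r(n)\to\infty$ with $r/n$ bounded away from $1$. Fix $\gamma\in(0,1)$, let $k=\lfloor\gamma\chi(\G{n}{r})\rfloor$, and define $\tau$ and $\lambda$ by~\eqref{eqn:constants} with $p=r/n$. Then a.a.s.
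\begin{enumerate}
\item $\del_k(\G{n}{r})=(\tau/2+o(1))\,n\log r$;
\item $\dfc_k(\G{n}{r})=(\tau+o(1))\log r$.
\end{enumerate}
If $r\le n^{1/4}$, then both estimates of Theorem~\ref{thm:main} hold for $\G{n}{r}$, with $d=r$.
\end{theorem}

Our main tool is a second moment bound for partitions into equal classes. Such bounds were used for proper colourings by Achlioptas and Naor~\cite{AcNa05}, by Coja-Oghlan, Panagiotou and Steger~\cite{CPS08} and by Heckel~\cite{Hec18}. They were also used for the Potts antiferromagnet with fixed $k$ and $d$ below the colourability threshold~\cite{CDGS13,CoJa16}. Here $d$ is a constant factor above that threshold. We control the overlaps by bounding the degrees inside the classes, sharpening an estimate from~\cite{KaMc10}. The resulting probability bound is weak, and we amplify it by concentration, as Frieze~\cite{Fri90} did for the stability number. The few remaining vertices are coloured as in Shamir and Spencer~\cite{ShSp87}.

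In Section~\ref{sec:impropriety} we state our estimates for improper chromatic numbers. Sections~\ref{sec:main} and~\ref{sec:regular} contain the proofs of Theorems~\ref{thm:main} and~\ref{thm:regular}. Section~\ref{sec:further} treats reductions by a factor that tends to $1$.

\section{Impropriety and resilience}\label{sec:impropriety}

A vertex colouring of an $n$-vertex graph $G$ is \emph{locally $t$-improper} if its monochromatic edges form a graph of maximum degree at most $t$. It is \emph{globally $t$-improper} if it has at most $nt/2$ monochromatic edges. The least numbers of colours in such colourings are $\chi^t(G)$ and $\hat\chi^t(G)$. We take $t$ to be an integer in the local case and a real number in the global case. As observed in~\cite{KaMc26}, removing the monochromatic edges gives
\begin{align}\label{eqn:corr}
\chi^t(G)\le k\iff\dfc_k(G)\le t,
\qquad
\hat\chi^t(G)\le k\iff\del_k(G)\le nt/2.
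\end{align}

From now on, $p\le p_0$ for a fixed $p_0<1$, $d\to\infty$, and $B>0$ is a constant. We write
\begin{align*}
L=\log d,\qquad h=L-\log L.
\end{align*}
Implicit constants may depend on $p_0$, $B$ and $\gamma$, and $n$ is always assumed large. We use the conventions $0^0=1$ and $0\log0=0$. For standard inequalities, see~\cite{JLR00}.

For $x>0$ and $t\ge0$, let $I(x,t)=\frac x2\Lambda^*(t/x)$ if $t\le xp$, and $I(x,t)=0$ otherwise. Equivalently,
\begin{align}\label{eqn:dual}
e^{-I(x,t)}=\min_{0\le\theta\le1}\theta^{-t}(q+p\theta^2)^{x/2}.
\end{align}
For $t<xp$, the minimiser $\theta=\theta(x,t)$ and the derivatives of $I$ are given by
\begin{align}\label{eqn:derivatives}
\theta^2=\frac{qt}{p(x-t)}\le\frac{t}{xp},\qquad
\partial_xI=\frac12\log\Big(1+\frac{xp-t}{qx}\Big),\qquad
\partial_tI=\log\theta.
\end{align}
Thus $I$ is non-decreasing in $x$, with $\partial_xI=O(p)$, and is non-increasing and convex in $t$. Integrating $-\partial_tI\le\frac12\log(xp/(qt))$ and using convexity, we obtain
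\begin{align}\label{eqn:modulus}
I(x,t)-I(x,t+v)\le I(x,0)-I(x,v)\le\frac v2\Big(1+\log\frac{xp}{qv}\Big)\qquad(0<v\le xp).
\end{align}
For $y>0$, let $\sigma(t,y)$ be the unique $x$ with $I(x,t)=y$. In the notation of~\cite{KaMc10,KaMc26}, $\sigma(t,y)=y\,\kappa_p(t/y)$.

\begin{lemma}\label{lem:rate}
If $0\le t\le BL$ and $L/3\le I(x,t)\le3L$, then
\begin{align*}
xp=\Theta(L),\qquad xp-t=\Theta(L),\qquad 1-\theta(x,t)=\Theta(1),\qquad \partial_xI(x,t)=\Theta(p).
\end{align*}
Consequently, $\sigma(t,y')-\sigma(t,y)=\Theta((y'-y)/p)$ for $L/3\le y<y'\le3L$.
\end{lemma}

\begin{proof}
The standard bounds $(p-z)^2/(2p)\le\Lambda^*(z)\le(p-z)^2/(pq)$ for $0\le z\le p$ give
\begin{align*}
\frac{(xp-t)^2}{4xp}\le I(x,t)\le\frac{(xp-t)^2}{2qxp}.
\end{align*}
Hence $xp\le\max\{2t,48L\}$ and $xp-t\ge2qL/3$. The rest follows from~\eqref{eqn:derivatives}.
\end{proof}

Let $\hat\sigma=\hat\sigma(t)$ be the unique root of $I(x,t)=\log(n/x)$. By Lemma~\ref{lem:rate}, if $t\le BL$ then
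\begin{align}\label{eqn:entropy}
\log\frac{n}{\sigma(t,y)}=h+O(1)\qquad\text{for }L/3\le y\le3L.
\end{align}
It follows that $\hat\sigma(t)=\sigma(t,h)+O(1/p)=\Theta(L/p)$. We can now state the estimates behind all our results.

\begin{theorem}\label{thm:improper}
There is a constant $c=c(p_0,B)\in(0,1/5]$ such that, if $0\le t=t(n)\le B\log d$, then a.a.s.
\begin{enumerate}
\item $n/\hat\chi^t(\G{n}{p})=\hat\sigma(t)+O(1+d^{-c}/p)=\sigma(t,h)+O(1/p)$;
\item $n/\chi^t(\G{n}{p})=\sigma\big(t,h-\tfrac12\log(t+1)\big)+O(1/p)$, for integer $t$.
\end{enumerate}
\end{theorem}

An error of $O(1/p)$ here is a relative error of $O(1/\log d)$. The case $t=0$ concerns the ordinary chromatic number, for which sharper results are known when $p$ is fixed~\cite{Hec18} or $p\le n^{-3/4-\eps}$~\cite{AcNa05,CPS08}. The conjecture from~\cite{Kan08,KaMc10} is the local half of the following corollary.

\begin{corollary}\label{cor:conjecture}
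Suppose $p\to0$, $d\to\infty$ and $t/\log d\to\beta\in[0,\infty)$. Let $\kappa>\beta$ be the root of $\kappa-\beta-\beta\log(\kappa/\beta)=2$. Then both $\chi^t(\G{n}{p})$ and $\hat\chi^t(\G{n}{p})$ are a.a.s.\ $(1+o(1))d/(\kappa\log d)$.
\end{corollary}

\begin{proof}
For fixed $z>\beta$, we have $I(zL/p,t)/L\to\frac12(z-\beta-\beta\log(z/\beta))$, and this limit is strictly increasing in $z$. So $\sigma(t,y)\sim\kappa L/p$ whenever $y\sim L$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:improper}. Throughout this section, $C'$ denotes a large constant on which the implicit constants do not depend.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\Lambda^*(ap)/\log b$ extends continuously to $(p,a)\in[0,p_0]\times[0,1]$, and decreases strictly from $1$ to $0$ as $a$ increases. So the quantities $a$, $1-a$, $\tau$ and $\lambda$ given by~\eqref{eqn:constants} are all $\Theta(1)$.

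Let $x=2h/(\gamma\log b)$. Since $\sigma(0,h)=2h/\log b$, Theorem~\ref{thm:improper} with $t=0$ gives $n/k=x+O(1/p)$ a.a.s. We have $\tau h/x=ap$, so $I(x,\tau h)=h$ and $\partial_tI(x,\tau h)=-\lambda/2$. Moreover, $\partial_t^2I=x/(2t(x-t))=O(1/L)$ for $t=\tau h+O(\log L)$. Hence
\begin{align*}
I(x,\tau h+v)=h-\lambda v/2+o(1)\qquad\text{for }v=O(\log L).
\end{align*}

Take $t_\pm=\tau h\pm C'$. Then $I(x,t_\pm)=h\mp\lambda C'/2+o(1)$, so Lemma~\ref{lem:rate} gives $\pm(\sigma(t_\pm,h)-x)=\Omega(C'/p)$. If $C'$ is large enough, Theorem~\ref{thm:improper} yields $\hat\chi^{t_+}(\G{n}{p})\le k<\hat\chi^{t_-}(\G{n}{p})$ a.a.s. The first assertion follows by~\eqref{eqn:corr}.

For the second, take $t_\pm=\lfloor\tau h+\lambda^{-1}\log L\pm C'\rfloor$. Now
\begin{align*}
I(x,t_\pm)=h-\tfrac12\log(t_\pm+1)\mp\lambda C'/2+O(1),
\end{align*}
and in the same way $\chi^{t_+}(\G{n}{p})\le k<\chi^{t_-}(\G{n}{p})$ a.a.s.
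\end{proof}

Theorem~\ref{thm:improper} rests on three lemmas. The first estimates the probability that a single colour class is sparse enough. It is the source of the difference between the local and global parameters.

\begin{lemma}\label{lem:class}
Let $0\le t\le BL$, and let $s$ be an integer with $L/2\le I(s,t)\le2L$.
\begin{enumerate}
\item For every sufficiently small constant $\eta>0$ there is a constant $c>0$ such that
\begin{align*}
\Pr\big(e(\G{s}{p})\le st/2,\ \Delta(\G{s}{p})\le t+\eta L\big)\ge\exp\big(-s(I(s,t)+O(p+d^{-c}))\big).
\end{align*}
\item If $t$ is an integer, then
\begin{align*}
\Pr\big(\Delta(\G{s}{p})\le t\big)=\exp\big(-s(I(s,t)+\tfrac12\log(t+1)+O(1))\big).
\end{align*}
\end{enumerate}
\end{lemma}

The second lemma is the heart of the paper. It says that an almost complete colouring exists essentially as soon as the first moment permits one.

\begin{lemma}\label{lem:cover}
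There are constants $\eta_0,c,C>0$, depending only on $p_0$ and $B$, with the following property. Let $0\le u\le BL$, let $s$ be an integer with $(1-\eta_0)L\le I(s-1,u)\le2L$, and let $k=\lfloor n/s\rfloor$. Let $\cA$ be a family of graphs on $[s]$, each of maximum degree at most $u$, that is closed under isomorphism and edge deletion. Suppose that
\begin{align*}
\Pr(\G{s}{p}\in\cA)\ge e^{-s\nu},\qquad\text{where }\nu=\log k-C(p+d^{-c}).
\end{align*}
Then a.a.s.\ all but $O(nd^{-1/4})$ vertices of $\G{n}{p}$ can be covered by $k$ disjoint sets, each inducing a copy of a subgraph of a member of $\cA$.
\end{lemma}

The third lemma, which is routine, deals with the uncovered vertices.

\begin{lemma}\label{lem:small}
If $d^{-1/2}\le\rho=\rho(n)\le1$, then a.a.s.\ every set of at most $\rho n$ vertices of $\G{n}{p}$ induces a graph of chromatic number at most $20\rho d+1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:improper}]
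We begin with the global parameter. Let $k=\lfloor n/(\hat\sigma+2)\rfloor$. By convexity, any assignment of $k$ colours to $[n]$ has at least $n(\hat\sigma+1)/2$ monochromatic pairs. Let $W$ be the number of these pairs that are edges. Markov's inequality for $\theta^{2W}$ and~\eqref{eqn:dual} give $\Pr(W\le nt/2)\le e^{-nI(\hat\sigma+1,t)}$. By Lemma~\ref{lem:rate}, $I(\hat\sigma+1,t)\ge\log k+\Omega(p)$. A union bound over the $k^n$ assignments shows that $\hat\chi^t(\G{n}{p})>n/(\hat\sigma+2)$ with probability $1-e^{-\Omega(d)}$.

For the upper bound, take $\eta_0$ from Lemma~\ref{lem:cover} applied with $B+1$ in place of $B$. By~\eqref{eqn:modulus}, we may fix a small $\eta\in(0,1)$ such that $I(x,t)-I(x,t+\eta L)\le\eta_0L/2$ for all $x\sim\hat\sigma$. Let $c\le1/5$ be no larger than the exponents in Lemmas~\ref{lem:class} and~\ref{lem:cover}, and put
\begin{align*}
u=t+\eta L,\qquad s=\lfloor\hat\sigma-C'(1+d^{-c}/p)\rfloor,\qquad k=\lfloor n/s\rfloor.
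\end{align*}
Then $I(s-1,t)\sim L$, so $(1-\eta_0)L\le I(s-1,u)\le2L$. Also,
\begin{align*}
I(s,t)\le\log(n/\hat\sigma)-\Omega(C'(p+d^{-c})),\qquad \log k\ge\log(n/\hat\sigma)-O(L/d).
\end{align*}
Let $\cA$ consist of the graphs on $[s]$ with at most $st/2$ edges and maximum degree at most $u$. For large $C'$, Lemma~\ref{lem:class} shows that Lemma~\ref{lem:cover} applies. The resulting $k$ sets span at most $kst/2\le nt/2$ edges in total. By Lemma~\ref{lem:small}, the other vertices can be properly coloured with $O(d^{3/4})$ new colours. Since $k=\Theta(d/L)$, a.a.s.
\begin{align*}
n/\hat\chi^t(\G{n}{p})\ge s\big(1-O(Ld^{-1/4})\big)\ge\hat\sigma-O(1+d^{-c}/p).
\end{align*}

For the local parameter, write $h_t=h-\frac12\log(t+1)$. If $s=\lceil\sigma(t,h_t+C')\rceil$, then by~\eqref{eqn:entropy} and Lemma~\ref{lem:class} the expected number of $s$-sets inducing maximum degree at most $t$ is at most
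\begin{align*}
(en/s)^s\exp\big(-s(h+C'-O(1))\big)\le e^{-s}
\end{align*}
for large $C'$. Hence $\chi^t(\G{n}{p})>n/s$ a.a.s.

Now take $s=\lfloor\sigma(t,h_t-C')\rfloor$ and $u=t$, and let $\cA$ consist of all graphs on $[s]$ of maximum degree at most $t$. Then $I(s-1,u)\sim L$ and $\log\lfloor n/s\rfloor=h+O(1)$, while $\Pr(\G{s}{p}\in\cA)\ge\exp(-s(h-C'+O(1)))$. For large $C'$, Lemmas~\ref{lem:cover} and~\ref{lem:small} give $\chi^t(\G{n}{p})\le n/s+O(d^{3/4})$ a.a.s. Both choices of $s$ are $\sigma(t,h_t)+O(1/p)$ by Lemma~\ref{lem:rate}, and the second assertion follows.
\end{proof}

It remains to prove the lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:class}]
Let $K=\binom s2$ and $M=\lfloor st/2\rfloor$, and let $R$ be a uniformly random graph on $[s]$ with $M$ edges. Lemma~\ref{lem:rate} gives $(s-1)p-t=\Theta(L)$. As $M$ is a mode of $\Bin(K,M/K)$,
\begin{align*}
\Pr(e(\G{s}{p})=M)\ge\frac{e^{-K\Lambda^*(M/K)}}{K+1}=\frac{e^{-sI(s-1,2M/s)}}{K+1}.
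\end{align*}
By~\eqref{eqn:modulus} with $v=2/s$, we have $I(s-1,2M/s)\le I(s,t)+O((\log s)/s)$. Considering $s\le d$ and $s>d$ separately shows that $(\log s)/s=O(p+d^{-1/2})$. Thus
\begin{align}\label{eqn:edges}
\Pr(e(\G{s}{p})=M)\ge\exp\big(-s(I(s,t)+O(p+d^{-1/2}))\big).
\end{align}

For the first assertion, let $z=(t+\eta L/2)/(s-1)$, which is at most $p$ if $\eta$ is small. By a Chernoff bound, a given vertex of $\G{s}{z}$ has degree above $t+\eta L$ with probability at most $d^{-c}$, for some $c\in(0,1/2]$. Harris's inequality gives $\Pr(\Delta(\G{s}{z})\le t+\eta L)\ge(1-d^{-c})^s$. Another Chernoff bound gives $\Pr(e(\G{s}{z})<M)=e^{-\Omega(sL)}$. Since an upper bound on the maximum degree is a decreasing property,
\begin{align*}
\Pr(\Delta(R)\le t+\eta L)\ge(1-d^{-c})^s-e^{-\Omega(sL)}\ge\exp\big(-sO(p+d^{-c})\big).
\end{align*}
Multiplying by~\eqref{eqn:edges} proves the first assertion.

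The second is immediate for $t=0$, so let $t\ge1$. For the lower bound, note that each degree $D_v$ of $R$ is hypergeometric, with mean in $[t-1,t]$ and variance at most $t$. So $\sum_v|D_v-t|\le4s\sqrt t$ with probability at least $1/2$. At most $2^s\binom{s+\lfloor4s\sqrt t\rfloor}{s}\le(10e\sqrt t)^s$ integer sequences satisfy this inequality. Hence some degree sequence of $R$ has probability at least $\frac12(10e\sqrt t)^{-s}$.

We use the well-known fact that, if $D_v\ge D_w+2$, then moving one unit from $D_v$ to $D_w$ does not decrease the number of graphs with degree sequence $D$. To see it, fix everything except which of the $m$ other vertices adjacent to exactly one of $v,w$ are adjacent to $v$. The count then changes from $\binom mj$ to $\binom m{j-1}$, where $2j-m=D_v-D_w\ge2$. Repeating such moves, we reach a sequence whose entries differ by at most one, and so are at most $t$. Therefore $\Pr(\Delta(R)\le t)\ge\frac12(10e\sqrt t)^{-s}$, and~\eqref{eqn:edges} gives the lower bound.

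For the upper bound, let $z=t/(s-1)$ and $\theta=\theta(s-1,t)$. The probability of a graph with degrees $D_v$ under $\G{s}{p}$ is $e^{-sI(s-1,t)}\prod_v\theta^{t-D_v}$ times its probability under $\G{s}{z}$. Expose the edges of $\G{s}{z}$ at the vertices $1,2,\ldots$ in turn. Given the past, the degree of vertex $s-j$ is a constant plus a $\Bin(j,z)$ variable, whose point probabilities are at most $C_0/\sqrt{jz}$ for a constant $C_0$. So each degree sequence has probability at most
\begin{align*}
\prod_{j=1}^{s-1}\frac{C_0}{\sqrt{jz}}\le\Big(\frac{eC_0^2}{t}\Big)^{(s-1)/2}=t^{-s/2}e^{O(s)}
\end{align*}
under $\G{s}{z}$. Finally, the sum of $\prod_v\theta^{t-D_v}$ over all sequences with entries at most $t$ is at most $(1-\theta)^{-s}$, which is $e^{O(s)}$ by Lemma~\ref{lem:rate}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
We may assume $\eta_0\le1/2$. Write
\begin{align*}
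I=I(s-1,u),\quad\theta=\theta(s-1,u),\quad\pi=\Pr(\G{s}{p}\in\cA),\quad Q_j=q+p\theta^j,\quad\phi=pq(1-\theta)^2.
\end{align*}
By Lemma~\ref{lem:rate}, $sp$ and $s\phi$ are $\Theta(L)$. So $k=\Theta(d/L)$ and $\nu\le L$, whence $\nu-I\le\eta_0L$. We shall use
\begin{align}\label{eqn:Q}
e^{-I}=\theta^{-u}Q_2^{(s-1)/2},\qquad Q_1^2=Q_2-\phi\le Q_2e^{-\phi},\qquad Q_{3/2}^2\le Q_2^{3/2},
\end{align}
the last being Jensen's inequality. Choose constants $\delta,c_1\in(0,1/2)$ with $b^{\delta s}\le d^{1/2}$ and $\delta^2s\phi\ge4c_1L$. Set $\eta_0=c_1$ and $c=c_1\delta/2$. Call a set \emph{large} if it has more than $\delta s$ elements, and \emph{small} otherwise.

\medskip\noindent\emph{Correlations within one class.}
Let $F$ be a set of pairs from $[s]$. Let $G$ and $G'$ be copies of $\G{s}{p}$ that agree on $F$ and are otherwise independent, and define
\begin{align*}
\Phi(F)=\pi^{-2}\Pr(G\in\cA,\ G'\in\cA)=\pi^{-2}\Exp\big[\Pr(G\in\cA\mid G\cap F)^2\big].
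\end{align*}
Then $\Phi(\emptyset)=1$, and adding one pair to $F$ multiplies $\Phi$ by at most $b$. Indeed, given $G\cap F$, let $g_0$ and $g_1$ be the conditional probabilities of $G\in\cA$ when the new pair is absent and present. Then $g_0\ge g_1$, so
\begin{align*}
qg_0^2+pg_1^2\le g_0(qg_0+pg_1)\le b(qg_0+pg_1)^2.
\end{align*}

Next, let $X_1,\ldots,X_\ell$ be disjoint large subsets of $[s]$, and let $F$ consist of the pairs lying inside one of them. We claim that
\begin{align}\label{eqn:large}
\Phi(F)\le\prod_{i=1}^\ell w(|X_i|),\qquad\text{where }w(x)=e^{x\nu}d^{-2c(s-x)}.
\end{align}
Let $Y=X_1\cup\cdots\cup X_\ell$, $y=|Y|$ and $m=s-y$.

Suppose first that $\ell=1$. The sum $W=\sum_{v\notin Y}\deg_G(v)$ is independent of $G\cap F$, and is at most $um$ if $G\in\cA$. Markov's inequality for $\theta^W$ and~\eqref{eqn:Q} give
\begin{align*}
\Pr(G\in\cA\mid G\cap F)\le\theta^{-um}Q_1^{my}Q_2^{\binom m2}\le e^{-mI-\phi my/2}.
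\end{align*}
Since $\phi y/2\ge\delta s\phi/2\ge2c_1L$, we obtain
\begin{align*}
\Phi(F)\le\pi^{-1}e^{-mI-\phi my/2}\le\exp\big(y\nu+m(\nu-I)-2c_1mL\big)\le e^{y\nu}d^{-c_1m}\le w(y).
\end{align*}

Suppose now that $\ell\ge2$. Put $\omega_v=1/2$ for $v\in Y$ and $\omega_v=1$ for $v\notin Y$, and let
\begin{align*}
W=\sum_v\omega_v\big(\deg_G(v)+\deg_{G'}(v)\big).
\end{align*}
If $G,G'\in\cA$, then $W\le u(s+m)$. The expectation of $\theta^W$ is a product over the pairs. A pair contributes $Q_2$ if it is in $F$, and $Q_1^2$ if it is in $Y$ but not in $F$. It contributes $Q_{3/2}^2$ if it has exactly one end in $Y$, and $Q_2^2$ if it has none. By~\eqref{eqn:Q}, every pair $vv'$ contributes at most $Q_2^{\omega_v+\omega_{v'}}$, and each of the at least $\delta^2s^2$ pairs between $X_1$ and $X_2$ gains a further factor $e^{-\phi}$. Hence
\begin{align*}
\Pr(G,G'\in\cA)\le\theta^{-u(s+m)}Q_2^{(s-1)(s+m)/2}e^{-\phi\delta^2s^2}\le e^{-(s+m)I-4c_1sL}.
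\end{align*}
As $2s=y+(s+m)$, it follows that
\begin{align*}
\Phi(F)\le\exp\big(y\nu+(s+m)(\nu-I)-4c_1sL\big)\le e^{y\nu}d^{-2c_1s}.
\end{align*}
On the other hand, $\ell\le1/\delta$, so $\prod_iw(|X_i|)\ge e^{y\nu}d^{-2cs/\delta}=e^{y\nu}d^{-c_1s}$. This proves~\eqref{eqn:large}.

Define $f(x)=b^{\binom x2}$ for $x\le\delta s$, and $f(x)=w(x)$ for $x>\delta s$. Let $F$ consist of the pairs inside the parts of an arbitrary partition of $[s]$, with part sizes $x_1,x_2,\ldots$. Applying~\eqref{eqn:large} to the large parts and then adding the other pairs one at a time, we get
\begin{align}\label{eqn:Phi}
\Phi(F)\le\prod_jf(x_j).
\end{align}

\medskip\noindent\emph{The second moment.}
Let $N=ks$. For an ordered partition $P=(S_1,\ldots,S_k)$ of $[N]$ into $s$-sets, let $E_P$ be the event that every $S_i$ induces a copy of a member of $\cA$ in $\G{n}{p}$. Let $Z$ count the partitions for which $E_P$ occurs.

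Given $P$ and $P'=(S_1',\ldots,S_k')$, let $\mathcal F$ be the $\sigma$-field generated by the pairs that lie inside a class of both. The events $E_P$ and $E_{P'}$ are conditionally independent given $\mathcal F$. Applying~\eqref{eqn:Phi} in each class of $P$ gives
\begin{align*}
\Exp\big[\Pr(E_P\mid\mathcal F)^2\big]\le\pi^{2k}\prod_{i,j}f(|S_i\cap S_j'|),
\end{align*}
and the same bound holds for $P'$. By the Cauchy--Schwarz inequality it also bounds $\Pr(E_P\cap E_{P'})$. Therefore
\begin{align}\label{eqn:second}
\frac{\Exp Z^2}{(\Exp Z)^2}\le\Exp\prod_{i,j}f(|S_i\cap S_j'|),
\end{align}
where on the right $P$ is fixed and $P'$ is uniformly random.

We bound this by a standard expansion into connected components. Put $g(y)=y^{y-2}(b-1)^{y-1}b^{\binom y2}$ for $2\le y\le\delta s$, and $g(y)=w(y)$ for $y>\delta s$. For every set $X$ of size at most $s$,
\begin{align}\label{eqn:expand}
f(|X|)\le\sum_{\mathcal T}\prod_{T\in\mathcal T}g(|T|),
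\end{align}
where $\mathcal T$ runs over all families, possibly empty, of disjoint subsets of $X$ of size at least two. For large $X$, the term $\mathcal T=\{X\}$ suffices. For small $X$, write $b^{\binom{|X|}2}$ as the sum of $(b-1)^{e(J)}$ over all graphs $J$ on $X$, and group the graphs by the vertex sets of their non-trivial components. A connected graph contains a spanning tree, so by Cayley's formula the connected graphs on a given $y$-set contribute at most $g(y)$.

Generate $P'$ from a uniformly random bijection $[N]\to[k]\times[s]$, and write $(s)_y=s!/(s-y)!$. Consider disjoint sets $T_1,T_2,\ldots$ of total size $j$. Since $(N)_j\ge(N/e)^j$, the probability that each of them lies inside a class of $P'$ is at most
\begin{align*}
\frac{1}{(N)_j}\prod_ik\,(s)_{|T_i|}\le\prod_ik\,(s)_{|T_i|}\Big(\frac eN\Big)^{|T_i|}.
\end{align*}
Insert~\eqref{eqn:expand} into~\eqref{eqn:second}, apply this bound, and then drop the requirement that the sets be disjoint. There are $k\binom sy$ sets of size $y$ inside the classes of $P$, so
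\begin{align*}
\log\frac{\Exp Z^2}{(\Exp Z)^2}\le\sum_{y=2}^sA_y,\qquad\text{where }A_y=k^2\binom sy(s)_y\Big(\frac eN\Big)^yg(y).
\end{align*}

For $y\le\delta s$, the bounds $\binom sy\le(es/y)^y$ and $(s)_y\le s^y$ give
\begin{align*}
A_y\le\frac{e^2N}{y^2}\left(\frac{e^2s(b-1)b^{y/2}}{k}\right)^{y-1}.
\end{align*}
The quantity in brackets is $O(L^2d^{-3/4})$ by the choice of $\delta$. These terms therefore sum to $O(nd^{-1/2})$.

For $y=s-m>\delta s$, we use $\binom sy\le s^m/m!$ and $(s)_y(e/s)^y\le e\sqrt s\,s^m/m!$, the latter following from $s!\le e\sqrt s(s/e)^s$. By the definitions of $w$ and $\nu$,
\begin{align*}
A_y\le ek^2\sqrt s\,\exp\big(-C\delta s(p+d^{-c})\big)\left(\frac{(sd^{-c})^m}{m!}\right)^2.
\end{align*}
The last factor sums over $m$ to at most $\exp(2sd^{-c})$. Choose $C$ so that $C\delta\ge2$ and $C\delta sp\ge2L$. These terms then sum to at most $ek^2d^{-2}\sqrt s\le e\sqrt n\le e\,nd^{-1/2}$. We conclude that
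\begin{align}\label{eqn:weak}
\Pr(Z>0)\ge\frac{(\Exp Z)^2}{\Exp Z^2}\ge\exp\big(-O(nd^{-1/2})\big).
\end{align}

\medskip\noindent\emph{Concentration.}
Let $U$ be the least number of vertices left uncovered by $k$ disjoint sets of the kind described in the lemma. Changing the edges at one vertex changes $U$ by at most one. So the bounded differences inequality gives $\Pr(|U-\Exp U|\ge x)\le2e^{-2x^2/n}$. If $Z>0$, then $U<s=O(nL/d)$. Comparing with~\eqref{eqn:weak}, we find that $\Exp U=O(nd^{-1/4})$. Since $nd^{-1/2}\to\infty$, a second application of the inequality gives $U=O(nd^{-1/4})$ a.a.s.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
For $1\le j\le\rho n$, the probability that some $j$-set spans at least $10\rho dj$ edges is at most
\begin{align*}
\binom nj\left(\frac{ej^2p/2}{10\rho dj}\right)^{10\rho dj}
\le\left(\frac{en}{j}\Big(\frac{j}{7\rho n}\Big)^{10\rho d}\right)^j
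\le\big(e\rho^{-1}7^{-10\rho d}\big)^j.
\end{align*}
These bounds sum to $o(1)$. So a.a.s.\ every set of at most $\rho n$ vertices induces a graph of degeneracy less than $20\rho d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:regular}}\label{sec:regular}

For large $r$ we use~\cite[Theorem~1.1]{BeIlMo25}. It states that, for every $\eps>0$, there is $C$ with the following property. If $r\ge C\log n$, then there are $p_*,p^*\in[(1-\eps)r/n,(1+\eps)r/n]$ and a coupling in which $\G{n}{p_*}\subseteq\G{n}{r}\subseteq\G{n}{p^*}$ a.a.s.

For small $r$ we use the next lemma. Its proof rewires the pairing model, in a similar spirit to the comparison of cuts in the two models by Dembo, Montanari and Sen~\cite{DMS17}.

\begin{lemma}\label{lem:transfer}
Let $r\to\infty$ with $r\le n^{1/4}$, and let $p_\pm=(r\pm r^{2/3})/n$. Let $(G,G')$ be either $(\G{n}{p_-},\G{n}{r})$ or $(\G{n}{r},\G{n}{p_+})$. Let $t=t(n)$ and $k=k(n)$ be arbitrary, and let $\psi$ be $\chi^t$ or $\hat\chi^t$. If $\Pr(\psi(G)\le k)$ is bounded away from $0$, then $\psi(G')\le k+O(r^{7/8})$ a.a.s., with an absolute implicit constant.
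\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Put $p=r/n$ and $d=r$, and let $t\le BL$. By~\eqref{eqn:dual}, $|\partial_pI|\le x/(2q)$. Lemma~\ref{lem:rate} then shows that multiplying $p$ by $1+\eps$, with $|\eps|$ small, changes each value of $\sigma$ in Theorem~\ref{thm:improper} by a factor $1+O(|\eps|)$. By passing to subsequences, we may treat $r\le n^{1/4}$ and $r>n^{1/4}$ separately.

Suppose first that $r\le n^{1/4}$. Lemma~\ref{lem:transfer} transfers the upper bounds on $\chi^t$ and $\hat\chi^t$ from $\G{n}{p_-}$ to $\G{n}{r}$. Its contrapositive, applied along subsequences, transfers the lower bounds from $\G{n}{p_+}$. The relative error incurred is $O(r^{-1/3}+Lr^{-1/8})=o(1/L)$. So the two estimates of Theorem~\ref{thm:improper} with error $O(1/p)$ hold for $\G{n}{r}$. These are all that the proof of Theorem~\ref{thm:main} uses.

Now suppose that $r>n^{1/4}$. Adding edges cannot decrease $\chi^t$ or $\hat\chi^t$. So the sandwich theorem, with $\eps$ arbitrarily small, shows that both parameters of $\G{n}{r}$ are a.a.s.\ $(1+o(1))n/\sigma(t,h)$. In particular, $n/k=(1+o(1))x$, where $x=2h/(\gamma\log b)$. Fix a small $\eta>0$ and let $t_\pm=\lfloor(\tau\pm\eta)L\rfloor$. Since $I(x,\tau h)=h$, we have $\pm(h-I(x,t_\pm))=\Omega(\eta L)$, and hence $\pm(\sigma(t_\pm,h)-x)=\Omega(\eta x)$. Thus a.a.s.\ both parameters are at most $k$ at $t_+$ and greater than $k$ at $t_-$. The result follows from~\eqref{eqn:corr}.
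\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Let $s=\lceil nr^{-7/8}\rceil$. For a multigraph $J$ on $[n]$, let $f(J)$ be the least size of a set $U$ such that $[n]\setminus U$ has a partition with the following properties. There are at most $k+r^{7/8}$ classes, each of size at most $s$. The edges inside classes have maximum degree at most $t$ if $\psi=\chi^t$, and number at most $nt/2$ if $\psi=\hat\chi^t$. Splitting oversized classes shows that $\psi(J)\le k$ implies $f(J)=0$. Deleting an edge does not increase $f$, and adding one increases it by at most one.

For a sequence $D=(D_1,\ldots,D_n)$ with even sum, place $D_v$ points in cell $v$ and pair all the points uniformly at random. Let $\bar f(D)$ be the expectation of $f$ for the resulting multigraph. Conditional on being simple, this multigraph is a uniformly random graph with degree sequence $D$. So is $\G{n}{p_\pm}$, conditional on having degree sequence $D$.

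Write $z^+=\max\{z,0\}$. Call a degree sequence \emph{typical} for $\G{n}{p_\pm}$ if $\max_vD_v\le2r+\log^2n$ and
\begin{align*}
\sum_v|D_v-r|\le nr^{3/4},\qquad
\sum_v(D_v-2r)^+\le n,\qquad
\sum_v\big(\pm(r-D_v)\big)^+\le\frac nr.
\end{align*}
By Chernoff bounds and Markov's inequality, the degree sequence of $\G{n}{p_\pm}$ is a.a.s.\ typical. For $\G{n}{r}$, call the constant sequence typical.

Let $D$ be typical. A switching of two pairs changes $f$ by at most $2$, and there are at most $rn$ pairs. By Azuma's inequality for pairings (see~\cite[Theorem~2.19]{Wor99}, whose proof applies to any degree sequence),
\begin{align*}
\Pr\big(|f-\bar f(D)|>nr^{-1/8}\big)\le2\exp(-nr^{-5/4}/8)\le2\exp(-n^{11/16}/8).
\end{align*}
McKay~\cite{McK85} proved that, if $\max_vD_v^4=o(\sum_vD_v)$, then the pairing is simple with probability $\exp(-\mu-\mu^2+o(1))$, where $\mu=\sum_vD_v(D_v-1)/(2\sum_vD_v)$. His condition holds here, and the probability is at least $\exp(-O(n^{1/2}))$. So, uniformly in typical $D$, a uniformly random simple graph with degree sequence $D$ a.a.s.\ satisfies
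\begin{align}\label{eqn:simple}
|f-\bar f(D)|\le nr^{-1/8}.
\end{align}
The hypothesis of the lemma now provides a sequence $D$, typical for $G$, with $\bar f(D)\le nr^{-1/8}$.

Let $D'$ be any sequence that is typical for $G'$. We show that $\bar f(D')=O(nr^{-1/8})$. A uniform pairing of $N$ points can be extended to two further points $x,y$ as follows. With probability $1/(N+1)$, add the pair $xy$. Otherwise choose an old point $v$ uniformly, and replace its pair $vw$ by $xv$ and $yw$. Every pairing of the $N+2$ points arises in exactly one way, so the result is uniform. In particular, adding or removing two points changes $\bar f$ by at most $2$.

Let $D''$ be the coordinatewise minimum of $D$ and $D'$, with one more point removed if its sum is odd. For both choices of $(G,G')$ we have $\sum_v(D_v-D'_v)^+\le n/r$, so
\begin{align*}
\bar f(D'')\le\bar f(D)+n/r+1.
\end{align*}
Now pass from $D''$ to $D'$ by adding two points at a time. This takes at most $nr^{3/4}$ steps. At every step there are $N\ge rn/2$ points, and any $s$ cells contain at most $2rs+n\le3rs$ of them.

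Before a step, fix an optimal set $U$ and partition for the current multigraph. If the pair $xy$ is added, move the cell of $x$ into $U$. Otherwise move it into $U$ only if the cell of $v$ is in the same class, and treat $y$ and $w$ likewise. This creates no new edge inside a class. As each of $v$ and $w$ is uniform among the old points, the step increases $\bar f$ by at most $(1+6rs)/(N+1)=O(r^{-7/8})$. Summing over the steps gives $\bar f(D')=O(nr^{-1/8})$.

By~\eqref{eqn:simple}, $f(G')=O(nr^{-1/8})$ a.a.s. It remains to colour the corresponding set $U$ properly with $O(r^{7/8})$ new colours. For $G'=\G{n}{p_+}$, Lemma~\ref{lem:small} does this. For $G'=\G{n}{r}$ with $r=O(n^{2/3})$, all non-trivial adjacency eigenvalues are a.a.s.\ $O(\sqrt r)$ in absolute value~\cite{CGJ18}. By the expander mixing lemma, every vertex set $S$ then induces average degree at most $r|S|/n+O(\sqrt r)$. So $G'[U]$ has degeneracy $O(r^{7/8})$, as required.
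\end{proof}

\section{Further resilience}\label{sec:further}

The main theorem of~\cite{KaMc26} says that, for every $\eps>0$, there is $\delta>0$ such that removing $\delta n\log d$ edges a.a.s.\ cannot reduce $\chi(\G{n}{p})$ by a proportion $\eps$. The precision of Theorem~\ref{thm:improper} lets us find the best $\delta$ even when $\eps\to0$ with $n$. In the sparse case, $\eps$ may be a negative power of $d$.

\begin{theorem}\label{thm:small}
Let $c=c(p_0,1)$ be as in Theorem~\ref{thm:improper}. Suppose that $\eps=\eps(n)\to0$ and $\eps\gg p/\log d+d^{-c}$, and let $k=\lfloor(1-\eps)\chi(\G{n}{p})\rfloor$. Then a.a.s.
\begin{align*}
\del_k(\G{n}{p})=(1+o(1))\frac{\eps\,n\log d}{\log(1/\eps)}.
\end{align*}
If also $\eps\log d/\log(1/\eps)\to\infty$, then $\dfc_k(\G{n}{p})=(2+o(1))\,\eps\log d/\log(1/\eps)$ a.a.s.
\end{theorem}

\begin{proof}
For $0\le t\le L$, Theorem~\ref{thm:improper} gives $n/\hat\chi^t(\G{n}{p})=(1+o(\eps))\hat\sigma(t)$ a.a.s. In particular, $n/k=(1+\eps+o(\eps))\hat\sigma(0)$.

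Fix $\beta>0$ and let $t\sim2\beta\eps L/\log(1/\eps)$. For $xp=\Theta(L)$, integrating the last formula in~\eqref{eqn:derivatives} gives
\begin{align*}
I(x,t)=\frac x2\log b-\frac t2\Big(\log\frac Lt+O(1)\Big)=\frac x2\log b-(\beta+o(1))\eps L.
\end{align*}
Write $\hat\sigma(t)=(1+\xi)\hat\sigma(0)$, where $\xi\ge0$. Since $\frac12\hat\sigma(0)\log b=\log(n/\hat\sigma(0))\sim L$, the equation defining $\hat\sigma(t)$ becomes
\begin{align*}
(1+o(1))\xi L+\log(1+\xi)=(\beta+o(1))\eps L.
\end{align*}
Hence $\xi=(\beta+o(1))\eps$. So a.a.s.\ $\hat\chi^t(\G{n}{p})\le k$ if $\beta>1$, and $\hat\chi^t(\G{n}{p})>k$ if $\beta<1$. The first assertion follows from~\eqref{eqn:corr}.

Under the additional hypothesis, $t\to\infty$, so we may take $t$ to be an integer, and $1+\log(t+1)=o(\eps L)$. Theorem~\ref{thm:improper} and Lemma~\ref{lem:rate} then give $n/\chi^t(\G{n}{p})=(1+o(\eps))\hat\sigma(t)$ a.a.s., and the same argument applies.
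\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} places the local cost of a constant-factor reduction of $\chi(\G{n}{p})$ in an explicit interval of bounded length. When $p\to0$, is it concentrated on two explicit consecutive values? Lemma~\ref{lem:cover} appears precise enough for this purpose. One would need to improve the $O(1)$ term in Lemma~\ref{lem:class} to $o(1)$, and to carry out a matching first moment calculation over all partitions.

For $\G{n}{r}$ with $r>n^{1/4}$, we have proved only the first-order asymptotics. A sandwich with edge probabilities $(1+O(1/\log r))r/n$ would give the second-order terms there too, by the proof of Theorem~\ref{thm:regular}.

Finally, our results require $d\to\infty$. They do not answer the questions in~\cite{KaMc26} about $\del_k(\G{n}{d/n})$ for fixed $k$ and $d$ near the colourability threshold.

\end{document}
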